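\documentclass[10pt, twoside, reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\Gtwo}{{\rm G}_2}
\newcommand{\Ff}{{\rm F}_4}
\newcommand{\Esix}{{\rm E}_6}
\newcommand{\Esev}{{\rm E}_7}
\newcommand{\Eeig}{{\rm E}_8}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ee}{\mathbf{e}}
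\newcommand{\ff}{\mathbf{f}}
\newcommand{\spaceV}{\mathcal{V}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\Op}{\mathcal{T}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}
\title[Separating invariants for $\Ff$, $\Esix$ and $\Esev$]{Separating invariants of several vectors for $\Ff$, $\Esix$ and $\Esev$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe separating invariants of any number of vectors from the minimal modules of the exceptional groups $\Ff$, $\Esix$ and $\Esev$ over an algebraically closed field of characteristic different from two. The invariants obtained by evaluating the defining forms on products of the vectors are separating if and only if the number of vectors is at most $8$, $9$ and $5$, respectively. For an arbitrary number of vectors it is enough to add the traces of products of at most ten multiplication operators.
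\end{abstract}

\maketitle

\section{Introduction}

The ground field $\FF$ is algebraically closed, and its characteristic $p\geq0$ is different from two.

The minimal module of each of the groups $\Gtwo$, $\Ff$, $\Esix$, $\Esev$ carries an equivariant product and a few invariant forms. Evaluating the forms on products of several vectors we get invariants, which we call \emph{basic}. For $\Gtwo$ the basic invariants generate all invariants of several vectors~\cite{Schwarz, ZS}, and Lopatin and Zubkov~\cite{LZ} proved that they are separating in characteristic two as well. The analogous problem for $\Ff$ and $\Esix$ was taken up in~\cite{IS, I96}, where rational invariants were studied. To the best of our knowledge, it has remained open whether the basic invariants of these two groups, or of $\Esev$, distinguish the closed orbits, and what should be added if they do not.

We answer both questions for the three groups. The basic invariants are separating up to an explicit number of vectors. Beyond this number they are not separating, and hence do not generate the algebra of invariants. The failure comes from five configurations, each of which is detected by the trace of a product of at most ten multiplication operators.

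The scheme of the proof is taken from~\cite[Section~7]{LZ}: one replaces a tuple by a tuple with a closed orbit, passes to the subalgebra it generates, removes the degenerate part of this subalgebra by a one-parameter subgroup, and recovers the multiplication table from the invariants. In~\cite{LZ} the one-parameter subgroups come from explicit lists of subalgebras of the octonions. We obtain them instead from the Borel--Tits theorem applied inside $\Eeig$. The second new step is to decide when an isomorphism of two such subalgebras is induced by the group. We do not treat characteristic two, and we do not claim that our separating sets are generating or minimal.

In Section~\ref{section_inv} we define the modules and the invariants, recall earlier work and state our results. Section~\ref{section_aux} relates the three groups to each other and to $\Eeig$. Subsystems generated by tuples with closed orbits are studied in Section~\ref{section_closed}, and the extension of isomorphisms between them in Section~\ref{section_ext}. The main theorems are proven in Section~\ref{section_separ}.

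\section{Invariants of exceptional groups}\label{section_inv}

\subsection{The Albert algebra}\label{section_A}

Let $\OO$ be the split octonion algebra with norm $n$ and trace $\tr$. The \emph{Albert algebra} $A$ is the Jordan algebra of Hermitian $3\times3$ matrices over $\OO$, with product $\circ$. We have
$$A=\FF e_1\oplus\FF e_2\oplus\FF e_3\oplus\OO_1\oplus\OO_2\oplus\OO_3,$$
where the $e_i$ are the diagonal idempotents and $\OO_i$ is the off-diagonal copy of $\OO$ outside the $i$-th row and column. For $x\in A$ with coordinates $\al_i\in\FF$, $x_i\in\OO_i$ put $\tr(x)=\al_1+\al_2+\al_3$ and
$$N(x)=\al_1\al_2\al_3-\textstyle\sum_i\al_i\, n(x_i)+\tr((x_1x_2)x_3).$$
The form $(x,y)=\tr(x\circ y)$ is non-degenerate. The \emph{adjoint} $x^{\#}$ is defined by
$$N(x+sy)=N(x)+s(x^{\#},y)+s^2(x,y^{\#})+s^3N(y),$$
and $x\times y=(x+y)^{\#}-x^{\#}-y^{\#}$. The form $(x\times y,z)$ is symmetric, and
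\begin{equation}\label{eq_sharp}
x^{\#}=x^2-\tr(x)x+\tr(x^{\#})1,\qquad 1\times x=\tr(x)1-x,\qquad N(x^{\#})=N(x)^2.
\end{equation}
The \emph{multiplication operator} of $x$ is $L_x:y\mapsto x\times y$. We reserve the symbol $\Tr$ for the trace of a linear operator.

The Peirce decomposition for $e_1$ is $A=\FF e_1\oplus A_{1/2}\oplus A_0$, where $A_{1/2}=\OO_2\oplus\OO_3$ and $A_0=\FF e_2\oplus\FF e_3\oplus\OO_1$. The operator $L_{e_1}^2$ is the projection onto $A_0$. Denote by $A_{00}$ the $9$-dimensional traceless part of $A_0$ and put
$$J=\FF e_1\oplus A_0.$$
For the non-degenerate quadratic form $Q=\al_2\al_3-n(x_1)$ on $A_0$ we have
\begin{equation}\label{eq_J}
(\al e_1+w)^{\#}=Q(w)e_1+\al\,e_1\times w\qquad(\al\in\FF,\; w\in A_0).
\end{equation}
See~\cite{Jacobson, SV} for these facts.

\subsection{The Freudenthal module}\label{section_V}

Let $A^+$, $A^-$ be two copies of $A$ and $V=\FF\oplus A^+\oplus A^-\oplus\FF$. For $v=(\al,x,y,\be)\in V$ put $\kappa=\al\be-(x,y)$ and
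\begin{align*}
\om(v,v')&=\al\be'-\be\al'+(x,y')-(y,x'),\\
q(v)&=\kappa^2+4\al N(x)+4\be N(y)-4(x^{\#},y^{\#}).
\end{align*}
Define the cubic map $t:V\to V$ by $2\om(t(v),v')=dq_v(v')$. Then $\om(t(v),v)=2q(v)$ and
\begin{equation}\label{eq_t}
t(v)=\big(\kappa\al+2N(y),\; -\kappa x+2\be y^{\#}-2x^{\#}\!\times y,\;
\kappa y-2\al x^{\#}+2x\times y^{\#},\; -\kappa\be-2N(x)\big).
\end{equation}
Let $t(u,v,w)$ be the full linearization of $t$, so that $t(v,v,v)=6t(v)$. The \emph{multiplication operators} of $V$ are $R_{u,v}:w\mapsto t(u,v,w)$. Denote $\ee=(1,0,0,0)$ and $\ff=(0,0,0,1)$.

\subsection{The groups}\label{section_groups}

The simply connected group $\Esev$ acts on $V$ and preserves $\om$, $q$, $t$. The group $\Esix$ acts on $A^+$ preserving $N$, and it acts on $A^-$ as on the dual module. The maps $\#:A^{\pm}\to A^{\mp}$ are $\Esix$-equivariant. The group $\Ff$ is ${\rm Aut}(A)$. We use the following standard facts (see~\cite{Cooperstein, Jacobson, Rohrle, Springer, SV}).

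\begin{enumerate}
\item[(G1)] $\Esev$ is transitive on $\{q=1\}$. The stabilizer of $\ee+\ff$ is $\Esix$, and it fixes $\ee$, $\ff$.
\item[(G2)] $\Esix$ is transitive on $\{x\in A^+\,|\,N(x)=1\}$, and the stabilizer of $1$ is $\Ff$. It is also transitive on the pairs $(x,y)\in A^+\times A^-$ with $x^{\#}=y^{\#}=0$ and $(x,y)=1$.
\item[(G3)] $\Ff$ is transitive on the idempotents of trace one. The stabilizer of $e_1$ acts on $A_{00}$ as $\SO(A_{00})$.
\item[(G4)] The stabilizer $\Spin_8$ of $e_1,e_2,e_3$ in $\Ff$ is transitive on the pairs of non-isotropic lines in $\OO_1\times\OO_2$. Its subgroup $\Gtwo$ fixes the units of $\OO_1$, $\OO_2$ and is transitive on the non-isotropic traceless lines of $\OO_3$.
\end{enumerate}

By a \emph{root $\SL_2$} we mean a subgroup generated by two opposite root subgroups. Given mutually orthogonal roots $\be_i$ of $\Esev$, denote by $S_i$ the corresponding root $\SL_2$'s and by $M_i$ their natural modules. The next two facts describe how they act on $V$ (see~\cite{Manivel} for the Fano plane).

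\begin{enumerate}
\item[(G5)] Every set of mutually orthogonal roots lies in a set of seven such roots. These seven can be indexed by the points of the Fano plane so that
$$V=\bigoplus_{\text{lines }\{i,k,l\}}M_i\otimes M_k\otimes M_l.$$
The Weyl group is transitive on roots and on ordered orthogonal pairs. It has two orbits on ordered orthogonal triples, the collinear and the non-collinear one.
\item[(G6)] For a collinear triple we have, up to conjugacy,
$$V=(M_1\otimes M_2\otimes M_3)\oplus\bigoplus_{i=1}^3 M_i\otimes\OO_i.$$
The first summand consists of the vectors with diagonal $x$, $y$, and the highest weight vectors of $M_i\otimes\OO_i$ form $\OO_i\subset A^+$. The group $\Spin_8$ commutes with $S_1,S_2,S_3$. The $M_1$-isotypic component of $V$ is $\FF\oplus J\oplus J\oplus\FF=M_1\otimes W$, where $\dim W=12$, and the centralizer of $S_1$ acts on $W$ as $\SO(W)$.
\end{enumerate}

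\subsection{Separating sets}\label{section_sets}

Let a reductive group $G$ act linearly on $\spaceV$. Following Derksen and Kemper~\cite{DK}, we call a set $S\subset\FF[\spaceV]^G$ \emph{separating} if any two points on which all elements of $S$ agree cannot be distinguished by any invariant. The closure of every orbit contains exactly one closed orbit, and invariants distinguish closed orbits. So $S$ is separating if and only if it distinguishes closed orbits.

We consider three actions. In each case we define \emph{words}, which are equivariant polynomial maps from $\spaceV$ to $A$, $A^{\pm}$ or $V$. We then define the set $\Bas$ of \emph{basic invariants} and the set $\Op$ of \emph{operator traces}.

\begin{enumerate}
\item[$\bullet$] $G=\Ff$ and $\spaceV=A^n$. Words are built from $1$ and the projections $X_1,\ldots,X_n$ by the operations $u^{\#}$ and $u\times v$. The set $\Bas$ consists of $(u,v)$ and $N(u)$, and $\Op$ consists of $\Tr(L_{u_1}\cdots L_{u_k})$ with $k\leq10$, for all words $u,v,u_i$.

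\item[$\bullet$] $G=\Esix$ and $\spaceV=(A^+)^n\oplus(A^-)^m$. Words are built from the projections by the operations $u^{\#}$ and $u\times v$, where $u,v$ have the same sign and the result has the opposite sign. The set $\Bas$ consists of $N(u)$ and of $(u,v)$ for $u,v$ of opposite signs. The set $\Op$ consists of $\Tr(L_{v_1}L_{u_1}\cdots L_{v_k}L_{u_k})$ with $k\leq5$, for words $u_i$ in $A^+$ and $v_i$ in $A^-$.

\item[$\bullet$] $G=\Esev$ and $\spaceV=V^n$. Words are built from the projections by the operations $t(u)$ and $t(u,v,w)$. The set $\Bas$ consists of $\om(u,v)$, and $\Op$ consists of $\Tr(R_{u_1,v_1}\cdots R_{u_k,v_k})$ with $k\leq10$, for all words $u,v,u_i,v_i$.
\end{enumerate}

The span of the words is closed under $\#$ (respectively, $t$). The forms $(\cdot,\cdot)$, $N$, $\om$, $q$ evaluated on this span are linear combinations of basic invariants. By~\eqref{eq_sharp}, for $\Ff$ the set $\Bas$ generates the same algebra as the traces and norms of all Jordan polynomials in $X_1,\ldots,X_n$.

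\subsection{Known results}\label{section_known}

In characteristic zero, Iltyakov and Shestakov~\cite{IS} studied the field of rational $\Ff$-invariants of several elements of $A$, and Iltyakov~\cite{I96} proved that the field of rational $\Esix$-invariants of several vectors is rational. Generation of $\FF[A^n]^{\Ff}$ by traces is known for $p=0$ and $n\leq2$. See~\cite[Section~1]{AL} for a survey, and~\cite{Popov} for the general question whether operator traces generate the invariants of a non-associative algebra.

For arbitrary $n$ and $p=0$ there are descriptions of the $\Ff$-invariants which allow an unbounded number of tensor contractions, by Laplace operators~\cite{I98} or by trivalent graphs~\cite{GSZ}. In the graphical language, $\Bas$ consists of trees and $\Op$ of graphs with one cycle of length at most ten. We are not aware of earlier separating sets of this kind for $\Esix$ or $\Esev$ in any characteristic, or for $\Ff$ in positive characteristic, when the number of vectors is arbitrary.

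\subsection{New results}\label{section_new}

We prove the following:
\begin{enumerate}
\item[$\bullet$] $\Bas\cup\Op$ is separating for each of the three actions (Theorem~\ref{theo_separ});
\item[$\bullet$] $\Bas$ is separating if and only if $n\leq8$ for $\Ff$, $n+m\leq9$ for $\Esix$, and $n\leq5$ for $\Esev$ (Theorem~\ref{theo_basic});
\item[$\bullet$] the elements of $\Bas\cup\Op$ of bounded degree suffice, with an explicit bound independent of $n$ and $m$ (Proposition~\ref{prop_bound}).
\end{enumerate}

\section{Auxiliaries}\label{section_aux}

\subsection{Subsystems}\label{section_subsystems}

An \emph{$\Ff$-subsystem} is a subspace of $A$ containing $1$ and closed under $\#$. By~\eqref{eq_sharp}, this is the same as a unital Jordan subalgebra. An \emph{$\Esix$-subsystem} is a pair of subspaces $C^{\pm}\subset A^{\pm}$ with $(C^{\pm})^{\#}\subset C^{\mp}$. An \emph{$\Esev$-subsystem} is a subspace of $V$ closed under $t$. Since $\FF$ is infinite, a subsystem is also closed under the linearized operation. For $\un{a}\in\spaceV$ the values of all words at $\un{a}$ span the least subsystem $C(\un{a})$ containing the entries of $\un{a}$.

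An \emph{isomorphism} of subsystems is a linear bijection (a pair of bijections for $\Esix$) preserving the operation and the forms, and also the unit for $\Ff$. It \emph{extends} if it is the restriction of an element of $G$. It is \emph{trace-preserving} if the traces from the definition of $\Op$, with arguments in the subsystem, do not change when it is applied to the arguments.

\begin{lemma}\label{lemma_descent}
\begin{enumerate}
\item[(a)] The $\Esev$-subsystems containing $\ee+\ff$ are exactly the spaces $\FF\ee\oplus C^+\oplus C^-\oplus\FF\ff$, where $(C^+,C^-)$ is an $\Esix$-subsystem. Their isomorphisms fixing $\ee+\ff$ correspond to isomorphisms of the $\Esix$-subsystems. If the former is trace-preserving, then so is the latter.
\item[(b)] The $\Esix$-subsystems with $1\in C^+$ are exactly the pairs $(C,C)$, where $C$ is an $\Ff$-subsystem. Their isomorphisms fixing $1\in C^+$ are the pairs $(\vp,\vp)$, where $\vp$ is an isomorphism of the $\Ff$-subsystems.
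\end{enumerate}
\end{lemma}
\begin{proof}
{\bf (a)} Since $t(\ee+\ff)=\ee-\ff$, the subsystem contains $\ee,\ff$, and the isomorphism fixes them. The orthogonal complement of $\ee,\ff$ is $A^+\oplus A^-$, and $R_{\ee,\ff}$ acts on $A^{\pm}$ as $\mp1$. So the subsystem splits as stated, and the isomorphism respects the splitting. The first two claims now follow from~\eqref{eq_t}.

For $x\in A^+$ and $y\in A^-$, formula~\eqref{eq_t} shows that $R_{\ff,y}R_{\ee,x}$ acts on $A^+$ as $-4L_yL_x$, and that it sends
$$\ee\mapsto0,\qquad \ff\mapsto-(x,y)\ff,\qquad y'\mapsto-(x,y')y\quad(y'\in A^-).$$
Hence $\Tr\prod_{i=1}^kR_{\ff,y_i}R_{\ee,x_i}$ differs from $(-4)^k\Tr\prod_{i=1}^kL_{y_i}L_{x_i}$ by a polynomial in the $(x_i,y_j)$. This gives the last claim.

\medskip
\noindent{\bf (b)} We have $1=1^{\#}\in C^-$. Now use $x=(x,1)1-1\times x$.
\end{proof}

\begin{lemma}\label{lemma_closed}
Let $G$ act linearly on $\spaceV_1$ and $\spaceV_2$, and let $c\in\spaceV_1$, $a\in\spaceV_2$. If the orbits $Gc$ and $G_ca$ are closed, where $G_c$ is the stabilizer of $c$, then $G(c,a)$ is closed.
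\end{lemma}
\begin{proof}
The map $G\times\spaceV_2\to Gc\times\spaceV_2$, $(g,z)\mapsto(gc,z)$, is flat and surjective, hence open. The preimage of $G(c,a)$ is the closed set $\{(g,z)\,|\,g^{-1}z\in G_ca\}$.
\end{proof}

\subsection{The group $\Eeig$}\label{section_E8}

Let $K\subset\Eeig$ be the root $\SL_2$ of a root $\theta$. The coroot $\theta^{\vee}$ defines a grading
$$\Lie(\Eeig)=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2.$$
We recall its structure (see~\cite{Rohrle, Springer}). The connected centralizer of $K$ is $\Esev$, and $\g_1$ is the module $V$. We have $\g_0=\FF h\oplus\Lie(\Esev)$, where $h$ acts on $\g_i$ as $i$. The space $\g_{-2}$ is spanned by a root vector $E$, and $\Lie(K)=\FF E\oplus\FF h\oplus\g_2$. As a $K\times\Esev$-module, $\g_1\oplus\g_{-1}$ is the tensor product of the natural module and $V$. The bracket $\g_1\times\g_1\to\g_2$ is a non-zero multiple of $\om$.

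The root subgroups of positive degree generate a Heisenberg group $U$ with center $Z\simeq\g_2$ and $U/Z=V$. Since $p\neq2$, each $x\in V$ has a unique lift $\exp(x)\in U$ which is inverted by $\theta^{\vee}(-1)$. The map $\exp$ is a closed embedding, equivariant for $\Esev$ and $\theta^{\vee}$. The product $\exp(x)\exp(y)$ equals $\exp(x+y)$ times the element $\frac12[x,y]$ of $Z$. The operator $\exp(x)$ on $\Lie(\Eeig)$ is a sum of terms which have degree $k$ in $x$ and raise the grading by $k$. For $k=0,1,2$ these terms are $1$, $\ad x$, $\frac12(\ad x)^2$. We write $\xi_1$ for the $\g_1$-component of $\xi\in\Lie(\Eeig)$.

\begin{lemma}\label{lemma_E8}
There is a non-zero $c\in\FF$ such that the following holds.
\begin{enumerate}
\item[(a)] If $u\in U$ has image $x\in V$, then $(uE)_1\in c\,t(x)+\FF x$.
\item[(b)] For $x,y,z\in V$ the difference $[x,[y,[z,E]]]-c\,t(x,y,z)$ is a linear combination of $\om(x,y)z$, $\om(x,z)y$, $\om(y,z)x$.
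\item[(c)] Let $K$ be a root $\SL_2$ of a subgroup of type ${\rm A}_2$, and let $x$ be the sum of its two root vectors of degree one. Then $q(x)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\tau(x)=(\exp(x)E)_1$ is cubic and $\Esev$-equivariant. Put $v=\ee+\ff$ and $i=\sqrt{-1}$. The vector $\tau(v)$ is fixed by $\Esix$, so it lies in the span of $v$ and $t(v)=\ee-\ff$. By (G1) there is $g\in\Esev$ with $gv=iv$. It multiplies both $t(v)$ and $\tau(v)$ by $-i$, hence $\tau(v)=c\,t(v)$ for some $c$. Since $\FF^{\times}\Esev v$ is dense in $V$, we get $\tau=ct$.

An element of $Z$ with parameter $s$ sends $E$ to $E+s'h$ modulo $\g_2$, where $s'$ is a fixed multiple of $s$. Also $(\exp(x)h)_1=-x$. This proves (a). To obtain (b), apply $\exp(x)\exp(y)\exp(z)\in\exp(x+y+z)Z$ to $E$ and take the trilinear part of the $\g_1$-component.

For (c) we compute in $\SL_3$. Up to rescaling, $x=E_{12}+E_{23}$ and $E=E_{31}$. For $u=1+x+x^2/2$ we have $(uEu^{-1})_1=\frac12(E_{23}-E_{12})$, and the bracket of this element with $x$ is $-E_{13}\neq0$. By (a) we get $c\,\om(t(x),x)\neq0$, so $q(x)\neq0$ and $c\neq0$. Such a subgroup exists in $\Eeig$, so the proof is complete.
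\end{proof}

\section{Subsystems with closed orbits}\label{section_closed}

The relation between triple systems and gradings of Lie algebras is classical (see~\cite{Faulkner}), and so is the relation between closed orbits of tuples and reductive subgroups~\cite{Richardson, BMR}. The next proposition combines the two. The groups which occur in it are generated by root elements; for the general theory of such groups see~\cite{LS}.

\begin{prop}\label{prop_reductive}
Assume that the $\Esev$-orbit of $\un{a}\in V^n$ is closed, and put $C=C(\un{a})$. Then the subgroup $H$ of $\Eeig$ generated by $K$ and $\exp(C)$ is connected and reductive.

Moreover, let $T_H$ be a maximal torus of $H$ containing the image of $\theta^{\vee}$. Then $K$ is the root $\SL_2$ of a root $\theta$ of $H$, this root is long in its irreducible component $\Phi$, and $C$ has a basis of root vectors $E_{\al}$, where $\al\in\Phi$ and $\langle\al,\theta^{\vee}\rangle=1$.
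\end{prop}
\begin{proof}
The group $H$ is closed and connected, since it is generated by irreducible subvarieties containing the identity.

\medskip
\noindent{\it Claim 1.} $\Lie(H)\cap\g_1=C$.
\smallskip

Put $\mathfrak{n}=\{d\in\g_0\,|\,[d,C]\subset C\}$ and
$$\h=\g_{-2}\oplus[C,E]\oplus\mathfrak{n}\oplus C\oplus\g_2.$$
Since $\mathfrak{n}=\FF h\oplus(\mathfrak{n}\cap\Lie(\Esev))$, the space $\h$ is $K$-stable. For $x,y,z\in C$ we have $[x,[y,[z,E]]]\in C$ by Lemma~\ref{lemma_E8}(b), that is, $[y,[z,E]]\in\mathfrak{n}$. Thus $\h$ is stable under $\ad x$ for $x\in C$. The terms of $\exp(x)$ of degree at least three take values in $\g_2$, except for $E\mapsto(\exp(x)E)_1$, and this element lies in $C$ by Lemma~\ref{lemma_E8}(a). Hence $\h$ is $H$-stable. If $v\in\Lie(H)\cap\g_1$, then $v=[h,v]\in\h\cap\g_1=C$. The opposite inclusion is clear.

\medskip
\noindent{\it Claim 2.} $H$ is reductive.
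\smallskip

Assume that the unipotent radical $R_u(H)$ is non-trivial. By the Borel--Tits theorem~\cite{BT}, there is a parabolic subgroup $P$ of $\Eeig$ with $H\subset P$ and $R_u(H)\subset R_u(P)$. A reductive subgroup normalized by a maximal torus lies in a Levi subgroup of every parabolic subgroup containing it~\cite[Proposition~3.20]{BMR}. Applying this to $K$, we find a one-parameter subgroup $\la$ centralizing $K$ such that
$$P=\{g\,|\,\pi(g)=\lim_{s\to0}\la(s)g\la(s)^{-1}\text{ exists}\}.$$
Here $\pi$ is a homomorphism with kernel $R_u(P)$, and $\la$ takes values in $\Esev$.

Since $\exp(C)\subset P$, the limit of $\la(s)x$ exists for every $x\in C$. The orbit of $\un{a}$ is closed, so $\lim_{s\to0}\la(s)\un{a}=g\un{a}$ for some $g\in\Esev$. Words are equivariant, hence $\lim_{s\to0}\la(s)x=gx$ for all $x\in C$. Therefore $\pi(H)$ is generated by $K$ and $\exp(gC)$, that is, $\pi(H)=gHg^{-1}$. On the other hand, $\pi$ is trivial on $R_u(H)$, so $\dim\pi(H)<\dim H$. This contradiction proves the claim.

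\medskip
The torus $T_H$ preserves the grading, so it normalizes $K$, and $K$ is a root $\SL_2$ of $H$. As $\g_2$ is one-dimensional, $\theta$ is the only root of $H$ with $\langle\al,\theta^{\vee}\rangle\geq2$. Hence $\theta$ is long in $\Phi$. The statement about $C$ follows from Claim~1.
\end{proof}

We call an $\Esev$-subsystem $C$ \emph{regular} if the only $v\in C$ with $\om(v,C)=\om(t(v),C)=0$ is $v=0$. An $\Esix$-subsystem is \emph{regular} if the only $x\in C^{\pm}$ with $(x,C^{\mp})=0$ and $N(x)=0$ is $x=0$. An $\Ff$-subsystem $C$ is \emph{regular} if $(C,C)$ is regular. By~\eqref{eq_t}, $t(x)=-2N(x)\ff$ for $x\in A^+$ and $t(y)=2N(y)\ee$ for $y\in A^-$. So regularity passes from $\Esev$ to $\Esix$ and from $\Esix$ to $\Ff$ in Lemma~\ref{lemma_descent}.

\begin{cor}\label{cor_regular}
For each of the three actions, if the orbit of $\un{a}\in\spaceV$ is closed, then $C(\un{a})$ is regular. If $p\neq3$, then the bilinear form is non-degenerate on $C(\un{a})$.
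\end{cor}
\begin{proof}
By (G1), (G2) and Lemma~\ref{lemma_closed}, adjoining $1$ to a tuple with a closed $\Ff$-orbit gives a closed $\Esix$-orbit, and adjoining $\ee+\ff$ to a tuple with a closed $\Esix$-orbit gives a closed $\Esev$-orbit. By Lemma~\ref{lemma_descent} it is enough to treat $\Esev$.

We use Proposition~\ref{prop_reductive}. For two of the basis vectors of $C$, the bracket $[E_{\al},E_{\be}]$ vanishes unless $\be=\theta-\al$. In that case the Chevalley relations give $[E_{\al},E_{\be}]=\pm kE_{\theta}$, where $k=\langle\theta,\al^{\vee}\rangle\in\{1,2,3\}$. So $\om$ is non-degenerate on $C$ unless $p=3$ and $\Phi$ has type $\Gtwo$.

In the remaining case the radical of $\om$ on $C$ is spanned by the two short root vectors $E_{\al}$, $E_{\be}$. The other two basis vectors are $E_{3\al-\theta}$ and $E_{3\be-\theta}$. Let $v=rE_{\al}+sE_{\be}$, and let $u=x_{\al}(r)x_{\be}(s)$ be the corresponding product of root elements of $H$. Normalize $E=E_{-\theta}$. The coefficients of $E_{3\al-\theta}$ and $E_{3\be-\theta}$ in $uE$ are $\pm r^3$ and $\pm s^3$. By Lemma~\ref{lemma_E8}(a), $t(v)$ lies in the radical only if $r=s=0$.
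\end{proof}

\begin{cor}\label{cor_typeC}
Assume that the $\Esev$-orbit of $\un{a}\in V^n$ is closed and that $q$ vanishes on $C=C(\un{a})$. Then $\om$ is non-degenerate on $C$ and $t$ vanishes on $C$. A subgroup of $\Esev$ acts on $C$ as $\Sp(C)$. Moreover, $C$ is an orthogonal sum of planes $C_1,\ldots,C_j$, and there are mutually orthogonal roots $\be_1,\ldots,\be_j$ of $\Esev$ such that $S_i$ acts naturally on $C_i$ and trivially on $C_k$ for $k\neq i$.
\end{cor}
\begin{proof}
If $\Phi$ contained a long root $\al$ with $\langle\al,\theta^{\vee}\rangle=1$, then $\al$ and $\theta-\al$ would generate a subsystem of type ${\rm A}_2$, contrary to Lemma~\ref{lemma_E8}(c). Hence $\Phi$ has type ${\rm C}_{j+1}$ for some $j\geq0$. Write its roots as $\pm\eps_i\pm\eps_k$ and $\pm2\eps_i$, where $0\leq i,k\leq j$ and $\theta=2\eps_0$.

The form $\om$ is non-degenerate on $C$ by the previous proof. Since $\om(t(v),C)=0$ for $v\in C$, we get $t(v)=0$. The root subgroups of $\Phi$ for the roots orthogonal to $\theta$ commute with $K$ and act on $C$ as $\Sp(C)$.

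Let $C_i$ be spanned by $E_{\eps_0\pm\eps_i}$, and let $S_i$ be the root $\SL_2$ of $H$ for $2\eps_i$. The pair consisting of $S_i$ and its coroot is conjugate in $H$ to $(K,\theta^{\vee})$. The centralizer of $\theta^{\vee}$ in $\Eeig$ normalizes $K$. Therefore a maximal torus of $\Eeig$ containing $T_H$ normalizes every $S_i$, and the $S_i$ are root $\SL_2$'s for this torus. They commute with $K$ and with each other, so they correspond to mutually orthogonal roots of $\Esev$.
\end{proof}

\section{Extension of isomorphisms}\label{section_ext}

\subsection{The case of $\Ff$}

Denote by $\iota$ the automorphism of the subsystem $J$ which fixes $e_1$ and $1$ and acts on $A_{00}$ as $-1$.

\begin{lemma}\label{lemma_spin}
For an orthogonal basis $v_1,\ldots,v_9$ of $A_{00}$ we have $\Tr(L_1L_{v_1}\cdots L_{v_9})\neq0$. In particular, $\iota$ changes this trace.
\end{lemma}
\begin{proof}
All the operators preserve $J$ and $A_{1/2}$. By~\eqref{eq_J}, $L_{v_i}$ interchanges the lines $\FF e_1$ and $\FF v_i$, and it annihilates $1-e_1$ and $v_k$ for $k\neq i$. So the product vanishes on $J$.

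On $A_{1/2}$ we have $L_1=-1$ and $L_vz=2v\circ z$ for $v\in A_{00}$. The operators $L_v$ make $A_{1/2}$ a module over the Clifford algebra of a non-degenerate $9$-dimensional quadratic space. This algebra is a product of two copies of $M_{16}(\FF)$ and $\dim A_{1/2}=16$, so the module is irreducible. The product $v_1\cdots v_9$ is central and invertible, so it acts by a non-zero scalar.
\end{proof}

\begin{prop}\label{prop_F4}
Let $\vp:C\to C'$ be an isomorphism of regular $\Ff$-subsystems which does not extend. Then there are $g,g'\in\Ff$ such that $gC=g'C'=J$ and $g'\vp g^{-1}=\iota$.
\end{prop}
\begin{proof}
The trace and the norm vanish on nilpotent elements. So regularity implies that the Jordan algebra $C$ has no non-zero nil ideals, and $C$ is a direct sum of simple algebras.

\medskip
\noindent{\bf 1.} Let $C$ be simple. Its degree is at most three. In degree one we have $C=\FF1$, and $\vp$ extends. In degree three $\vp$ extends by the theorem of Albert and Jacobson: every unital isomorphism between reduced simple subalgebras of degree three of a reduced Albert algebra extends to an automorphism (see~\cite{AJ} and~\cite[Chapter~IX, Theorem~3]{Jacobson}).

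Degree two is impossible. Indeed, in that case $1=e+e'$ for non-zero idempotents $e,e'$ which are interchanged by $x\mapsto2w\circ(w\circ x)-x$ for some $w\in C$ with $w^2=1$. This map is an automorphism of $A$, whereas the traces of $e$ and $e'$ are $1$ and $2$ in some order.

\medskip
\noindent{\bf 2.} Let $C$ be non-simple. Then it has a central idempotent of trace one. By (G3) we can assume that this idempotent is $e_1$ and that $\vp(e_1)=e_1$. Then $C=\FF e_1\oplus\FF1\oplus Y$ for a subspace $Y\subset A_{00}$. The norm vanishes on $A_{00}$, so $Y$ is non-degenerate by regularity.

By Witt's theorem, $\vp|_Y$ extends to an isometry $\sigma$ of $A_{00}$. If $Y\neq A_{00}$, then a reflection in a vector of $Y^{\perp}$ allows us to choose $\det\sigma=1$. If $\det\sigma=1$, then $\vp$ extends by (G3). Hence $Y=A_{00}$ and $-\sigma\in\SO(A_{00})$, as required.
\end{proof}

\subsection{The case of $\Esix$}

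We identify the weights of $A^+$ with the $27$ lines on a cubic surface (see~\cite{Manivel} and~\cite[Chapter~9]{Dolgachev}). The cross product of two weight vectors is non-zero exactly when their lines are distinct and meet.

Fix six pairwise skew lines $\ell_1,\ldots,\ell_6$. The Weyl group is transitive on the ordered $j$-tuples of pairwise skew lines for $j\leq4$ and for $j=6$, and there are no such tuples for $j>6$. For $j=5$ there are two orbits. They are represented by $(\ell_1,\ldots,\ell_5)$ and $(\ell_1,\ldots,\ell_4,\ell_{56})$, where $\ell_{56}$ is the line which meets $\ell_5,\ell_6$ and is skew to $\ell_1,\ldots,\ell_4$. There is exactly one line meeting all members of the first tuple, and there are exactly two for the second.

We call an $\Esix$-subsystem \emph{flat} of dimension $j$ if $\#$ vanishes on $C^{\pm}$ and the form $(\cdot,\cdot)$ puts $C^+$, $C^-$ in duality, with $\dim C^+=j$. Any $j$ pairwise skew lines give a flat subsystem, spanned by their weight vectors $u_i\in A^+$ and the dual weight vectors $u_i^{*}\in A^-$. By (G2) the pair $(u_i,u_i^*)$ is conjugate to $(e_1,e_1)$. So $L_{u_i^*}L_{u_i}$ is the projection onto the span of the weight vectors of the ten lines meeting the $i$-th line. For $j=5$ we obtain
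\begin{equation}\label{eq_five}
\Tr(L_{u_1^*}L_{u_1}\cdots L_{u_5^*}L_{u_5})=
\begin{cases}1&\text{for the first orbit,}\\ 2&\text{for the second orbit.}\end{cases}
\end{equation}

\begin{prop}\label{prop_E6}
Let $\vp$ be an isomorphism of regular $\Esix$-subsystems, defined on $(C^+,C^-)$. If $\vp$ does not extend, then it is not trace-preserving, and $(C^+,C^-)$ is either conjugate to $(J,J)$ or flat of dimension five.
\end{prop}
\begin{proof}
{\bf 1.} Let $N$ be non-zero on $C^+$ or on $C^-$. By~\eqref{eq_sharp} there is $x\in C^+$ with $N(x)=1$, and by (G2) we can assume that $x=\vp(x)=1$. Now apply Lemma~\ref{lemma_descent}(b), Proposition~\ref{prop_F4} and Lemma~\ref{lemma_spin}. The product in that lemma has ten factors, so it is one of the products allowed for $\Esix$.

\medskip
\noindent{\bf 2.} Let $N$ vanish on $C^{\pm}$. By regularity, $C^+$ and $C^-$ are in duality. For $x\in C^{\pm}$ we have $(x^{\#},C^{\pm})=0$, hence $x^{\#}=0$. So the subsystem is flat. Choose dual bases $u_1,\ldots,u_j$ and $u_1^*,\ldots,u_j^*$.

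By (G2), each pair $(u_i,u_i^*)$ defines a Peirce decomposition of $A^+$, which does not change if the pair is replaced by $(su_i,s^{-1}u_i^*)$. Let $\zeta_i$ be the one-parameter subgroup of $\Esix$ with weights $4,1,-2$ on its components of dimensions $1,16,10$. For $k\neq i$ we have $u_i\times u_k=0$ and $(u_k,u_i^*)=0$, so $u_k$ has $\zeta_i$-weight $1$. Similarly, $u_k^*$ has weight $-1$. Thus $\zeta_i$ preserves the $k$-th Peirce decomposition, and the $\zeta_i$ commute.

Take a maximal torus containing all $\zeta_i$. The vectors $u_i$ and $u_i^*$ span weight spaces of $\zeta_i$, so they are weight vectors of this torus. The corresponding lines are pairwise skew. The same holds for the images under $\vp$, and after conjugation we can use one torus for both subsystems.

The weights of pairwise skew lines are linearly independent, since their Gram matrix has $4/3$ on the diagonal and $1/3$ elsewhere. So the torus rescales the $u_i$ arbitrarily. Hence $\vp$ extends whenever the two tuples of lines are in one orbit of the Weyl group. Otherwise $j=5$, and $\vp$ is not trace-preserving by~\eqref{eq_five}.
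\end{proof}

\subsection{The case of $\Esev$}

\begin{prop}\label{prop_E7}
Let $\un{a},\un{b}\in V^n$ have closed orbits, and let $\vp:C(\un{a})\to C(\un{b})$ be an isomorphism which does not extend. Then $\vp$ is not trace-preserving, and $C=C(\un{a})$ is conjugate to one of the following subsystems:
\begin{enumerate}
\item[(a)] $\FF\oplus J\oplus J\oplus\FF$;
\item[(b)] $\FF\oplus C^+\oplus C^-\oplus\FF$, where $(C^+,C^-)$ is flat of dimension five;
\item[(c)] a six-dimensional subspace on which $t$ vanishes.
\end{enumerate}
\end{prop}
\begin{proof}
If $q$ does not vanish on $C$, then by (G1) we can assume that $\ee+\ff\in C$ and that $\vp$ fixes this vector. Corollary~\ref{cor_regular}, Lemma~\ref{lemma_descent}(a) and Proposition~\ref{prop_E6} give the result, with case (a) or (b).

Let $q$ vanish on $C$, and hence on $C(\un{b})$. We use the notation of Corollary~\ref{cor_typeC}. Since $\Sp(C)$ is induced by $\Esev$, the map $\vp$ extends as soon as the subspaces $C$ and $C(\un{b})$ are conjugate.

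Let $W_i$ be the multiplicity space of $M_i$ in the subspace of $V$ fixed by all $S_k$ with $k\leq j$, $k\neq i$. The form $\om$ induces a symmetric form on $W_i$. We have $C_i=M_i\otimes w_i$ for a non-isotropic vector $w_i\in W_i$. Choose highest and lowest weight vectors $x_i,y_i\in C_i$ with $\om(x_i,y_i)=1$.

\medskip
\noindent{\it Claim 1.} We have $j\leq3$.
\smallskip

Since $W_i\neq0$, by (G5) each of our $j$ points of the Fano plane lies on a line containing none of the others. Any four points either contain a line or form the complement of a line. In the first case every line through the fourth point meets the line of the other three. In the second case every line meeting the four points contains two of them. Both cases are excluded.

\medskip
\noindent{\it Claim 2.} The conjugacy class of $C$ is determined by $j$ and, for $j=3$, by whether the triple $\be_1,\be_2,\be_3$ is collinear.
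\smallskip

By (G5) we can fix the roots. It remains to move the lines $\FF w_i$ by the centralizer of $S_1,\ldots,S_j$. For $j=1$ we have $W_1=W$, and (G6) applies. For $j=2$ we have $W_i=\OO_i$, and (G4) applies.

For a collinear triple we again have $W_i=\OO_i$, and by (G4) we can assume that $w_1=w_2=1$. By (G6) and~\eqref{eq_t}, the vector $t(x_1,x_2,x_3)$ is a non-zero multiple of $\tr((w_1w_2)w_3)\ff$. As $t$ vanishes on $C$, we get $\tr(w_3)=0$. So $\Gtwo$ moves $\FF w_3$ to a fixed line.

For a non-collinear triple, label the Fano plane so that $\{1,4,7\}$, $\{2,5,7\}$, $\{3,6,7\}$ are lines. Then $W_i=M_{i+3}\otimes M_7$ is the space of $2\times2$ matrices, and its quadratic form is proportional to the determinant. The group $S_{i+3}$ is transitive on the non-isotropic lines of $W_i$ and acts trivially on the other two spaces. The claim is proven.

\medskip
\noindent{\it Claim 3.} Let $j=3$. The trace of $\Pi=\prod_{i=1}^3R_{x_i,x_i}R_{y_i,y_i}$ is non-zero for a collinear triple and zero for a non-collinear one.
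\smallskip

Let $x=m\otimes w$ be any highest weight vector of the $M_i$-isotypic component $M_i\otimes W$. The element $[x,[x,E]]$ has weight $2$ for $\be_i^{\vee}$, so it is a multiple of $E_{\be_i}$. The coefficient is an $\SO(W)$-invariant quadratic form in $w$. This form is non-zero: for orthogonal roots $\mu,\nu$ of $\Eeig$ with $\mu+\nu=\theta+\be_i$ and $x=E_{\mu}+E_{\nu}$, the coefficient is $\pm2$ in a Chevalley basis. Since $w_i$ is non-isotropic, $[x_i,[x_i,E]]$ is a non-zero multiple of $E_{\be_i}$.

By Lemma~\ref{lemma_E8}(b), $R_{x_i,x_i}$ acts on $C^{\perp}$ as a non-zero multiple of $E_{\be_i}$. Similarly, $R_{y_i,y_i}$ acts there as a non-zero multiple of $E_{-\be_i}$. Both operators vanish on $C$. Thus $\Pi$ is a non-zero multiple of the projection onto the subspace of weight $(1,1,1)$ for $\be_1^{\vee},\be_2^{\vee},\be_3^{\vee}$. By (G5), this subspace has dimension one for a collinear triple and is zero otherwise. The claim is proven.

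\medskip
As $\vp$ does not extend, Claims 1 and 2 show that $j=3$ and that exactly one of the two subsystems corresponds to a collinear triple. In particular, (c) holds. The trace in Claim~3 is the same for all symplectic bases of a given subsystem, because $\Sp(C)$ is induced by $\Esev$. Therefore $\vp$ changes this trace.
\end{proof}

\section{Separating invariants}\label{section_separ}

In this section $(G,\spaceV)$ is any of the three actions from Section~\ref{section_sets}.

\begin{lemma}\label{lemma_iso}
Assume that $\un{a},\un{b}\in\spaceV$ have closed orbits and that all elements of $\Bas$ agree on them. Then there is an isomorphism $\vp:C(\un{a})\to C(\un{b})$ with $\vp(w(\un{a}))=w(\un{b})$ for every word $w$.
\end{lemma}
\begin{proof}
Let $G=\Esev$, and let $w$ be a linear combination of words with $w(\un{a})=0$. For every word $u$, the invariants $\om(w,u)$ and $\om(t(w),u)$ vanish at $\un{a}$, hence at $\un{b}$. Since $C(\un{b})$ is regular by Corollary~\ref{cor_regular}, we get $w(\un{b})=0$. By symmetry, $w(\un{a})\mapsto w(\un{b})$ is a well-defined linear bijection. It commutes with $t$ by construction and preserves $\om$ by assumption. For $\Ff$ and $\Esix$ use the invariants $(w,u)$ and $N(w)$ in the same way.
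\end{proof}

\begin{theo}\label{theo_separ}
The set $\Bas\cup\Op$ is separating for $\FF[\spaceV]^G$.
\end{theo}
\begin{proof}
Let $\un{a},\un{b}$ have closed orbits, and assume that all elements of $\Bas\cup\Op$ agree on them. Take $\vp$ from Lemma~\ref{lemma_iso}. Operator traces are multilinear in their arguments, so $\vp$ is trace-preserving. By Lemma~\ref{lemma_spin} and Propositions~\ref{prop_F4}, \ref{prop_E6}, \ref{prop_E7}, it extends to some $g\in G$. Then $g\un{a}=\un{b}$.
\end{proof}

\begin{theo}\label{theo_basic}
The set $\Bas$ is separating for $\FF[\spaceV]^G$ if and only if
\begin{enumerate}
\item[$\bullet$] $n\leq8$, in case $G=\Ff$;
\item[$\bullet$] $n+m\leq9$, in case $G=\Esix$;
\item[$\bullet$] $n\leq5$, in case $G=\Esev$.
\end{enumerate}
In particular, outside these ranges $\Bas$ does not generate $\FF[\spaceV]^G$.
\end{theo}
\begin{proof}
For the ``if'' part, by Lemma~\ref{lemma_iso} it is enough to show that the exceptional subsystems of Propositions~\ref{prop_F4}, \ref{prop_E6}, \ref{prop_E7} cannot be generated by so few vectors.

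For the ``only if'' part it is enough to find $\un{a}\in\spaceV$ and an isomorphism $\vp$ of $C(\un{a})$ onto a subsystem such that $\vp$ is not trace-preserving. Indeed, then $\Bas$ agrees on $\un{a}$ and $\vp(\un{a})$, while $\Op$ does not. We give such examples with $9$, $10$ and $6$ vectors. For larger numbers one adds zero vectors.

\medskip
\noindent{\bf 1.} Let $G=\Ff$. For each subspace $Y\subset A_{00}$ the space $\FF e_1\oplus\FF1\oplus Y$ is a subsystem. So $J$ needs at least nine generators. A basis of $A_{00}$ generates $J$, and $\iota$ is not trace-preserving by Lemma~\ref{lemma_spin}.

\medskip
\noindent{\bf 2.} Let $G=\Esix$. A flat subsystem of dimension five needs ten generators. By~\eqref{eq_J}, for each subspace $Y\subset A_0$ the pair $(\FF e_1\oplus Y,\;\FF e_1\oplus e_1\times Y)$ is a subsystem. So $(J,J)$ also needs at least ten generators.

Now let $n+m=10$, and choose a $Q$-orthogonal basis $w_1,\ldots,w_{10}$ of $A_0$ with $Q(w_i)=1$. Take
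$$a_i=e_1+w_i\in A^+\;\;(i\leq n),\qquad a_i=e_1+e_1\times w_i\in A^-\;\;(i>n).$$
Two of these vectors have the same sign. By symmetry, assume that $a_1,a_2\in A^+$. Formula~\eqref{eq_J} gives $(a_1\times a_2)^{\#}=2e_1$. Hence $e_1,w_1\in C^+$ and $e_1=w_1^{\#}\in C^-$, and it follows that $C(\un{a})=(J,J)$. The isomorphism $(\iota,\iota)$ is not trace-preserving.

\medskip
\noindent{\bf 3.} Let $G=\Esev$. The subsystem (c) of Proposition~\ref{prop_E7} needs six generators.

The subsystem (a) is $M_1\otimes W$ by (G6). Consider $v=m_1\otimes w_1+m_2\otimes w_2$. If $w_1,w_2$ span a non-degenerate plane $Y$, then $t(v)$ is fixed by $\SO(Y^{\perp})$, so $t(v)\in M_1\otimes Y$. By continuity, $M_1\otimes Y$ is a subsystem for every subspace $Y\subset W$ of dimension at least two. Any $n$ vectors lie in such a subsystem with $\dim Y\leq2n$. As $\dim W=12$, at least six generators are needed.

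In case (b) put $Y=\FF\ee\oplus C^-$ and $Y'=C^+\oplus\FF\ff$. These six-dimensional spaces are dual with respect to $\om$, and~\eqref{eq_t} gives
$$t(y+y')=\om(y,y')(y-y')\qquad(y\in Y,\; y'\in Y').$$
So the sum of any subspace of $Y$ and any subspace of $Y'$ is a subsystem, and at least six generators are needed. For dual bases $y_i$, $y_i'$ the six vectors $y_i+y_i'$ generate $Y\oplus Y'$.

Finally, take flat subsystems for the two orbits in~\eqref{eq_five}. Matching their bases gives an isomorphism which is not trace-preserving. By Lemma~\ref{lemma_descent}(a), the corresponding isomorphism of $\Esev$-subsystems is not trace-preserving either.
\end{proof}

The \emph{depth} of a word is the maximal number of nested operations in it.

\begin{prop}\label{prop_bound}
In Theorem~\ref{theo_separ} it is enough to use words of depth at most $113$. If $p\neq3$, then it is enough to use the elements of $\Bas\cup\Op$ of degree at most $2220$.
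\end{prop}
\begin{proof}
Let $D_k$ be the span of the pairs $(w(\un{a}),w(\un{b}))$ for all words $w$ of depth at most $k$. If $D_k=D_{k+1}$, then the chain of these spaces is constant from that point on. They lie in a space of dimension at most $112$, so $D_{112}$ contains all such pairs. The proofs of Lemma~\ref{lemma_iso} and Theorem~\ref{theo_separ} apply at most one more operation to elements of $D_{112}$. This gives the first statement.

Let $p\neq3$ and $G=\Esev$. Denote by $B_k$ the span of the vectors obtained from $a_1,\ldots,a_n$ by applying at most $k$ operators $R_{a_i,a_j}$. These spaces are constant for $k\geq55$. Put $\widehat{B}_k=B_k\oplus[B_k,E]$, which is a $K$-submodule of $\g_1\oplus\g_{-1}$. We claim that
$$[\widehat{B}_0,[\widehat{B}_0,\widehat{B}_k]]\subset\widehat{B}_{k+1}.$$
By $K$-symmetry we only need to consider brackets of three homogeneous elements with total degree one. For $x,y\in B_0$ and $z\in B_k$ these are $[x,[y,[z,E]]]$, $[x,[z,[y,E]]]$ and $[[x,E],[y,z]]$. The first two lie in $B_{k+1}$ by Lemma~\ref{lemma_E8}(b), and the third lies in $\FF x$.

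Hence the degree one part of the Lie algebra generated by $\widehat{B}_0$ lies in $B_{55}$. This Lie algebra is normalized by $E$. By Lemma~\ref{lemma_E8}(b) and the equality $6t(v)=t(v,v,v)$, its degree one part is a subsystem. So $C(\un{a})=B_{55}$ is spanned by values of words of degree at most $111$. The same holds for $\Esix$ and $\Ff$: adjoin the constants $\ee,\ff$ (and $1$ for $\Ff$) to the tuple and use~\eqref{eq_t}.

For closed orbits the bilinear form is non-degenerate on $C(\un{a})$ and $C(\un{b})$ by Corollary~\ref{cor_regular}. Therefore $\vp$ is well-defined on these spanning words as soon as their Gram matrices agree. It is an isomorphism as soon as the values of $\om(t(u,v,w),z)$, respectively $(u\times v,w)$, on these words agree. An element of $\Op$ has at most twenty arguments, so the degree $20\cdot111$ suffices.
\end{proof}

\begin{remark}\label{remark_F4}
For $\Ff$ the set $\Op$ in Theorem~\ref{theo_separ} can be replaced by the invariants
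$$\Tr(L_1L_{X_{i_1}}\cdots L_{X_{i_9}}),\qquad 1\leq i_1<\cdots<i_9\leq n.$$
Indeed, by Proposition~\ref{prop_F4} we only have to separate $\un{a}$ from $\iota(\un{a})$, where $\un{a}$ generates $J$. The function $\Tr(L_1L_{z_1}\cdots L_{z_9})$ on $J^9$ is multilinear and $\SO(A_{00})$-invariant. The difference between it and its composition with $\iota$ changes sign under every reflection of $A_{00}$. So this difference is a multiple of the determinant of the $A_{00}$-components of $z_1,\ldots,z_9$, and the multiple is non-zero by Lemma~\ref{lemma_spin}. It remains to note that the $A_{00}$-components of $a_1,\ldots,a_n$ span $A_{00}$.
\end{remark}

\begin{remark}\label{remark_spin}
The groups $\Spin_8$ and $\Spin_9$ are the stabilizers in $\Ff$ of $(e_1,e_2)$ and of $e_1$. The group $\Spin_{10}$ is the stabilizer in $\Esix$ of $(e_1,e_1)\in A^+\times A^-$. These three points have closed orbits. By Lemma~\ref{lemma_closed}, substituting them for the first vectors in $\Bas\cup\Op$ gives separating sets for $\Spin_8$, $\Spin_9$ and $\Spin_{10}$ acting on any number of vectors and (half-)spinors.
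\end{remark}

\begin{thebibliography}{99}

\bibitem{AJ} A.A. Albert, N. Jacobson, {\it On reduced exceptional simple Jordan algebras}, Ann. of Math. 66 (1957), 400--417.

\bibitem{AL} M.A. Alvarez, A. Lopatin, {\it Polynomial invariants for low dimensional algebras}, arXiv:2503.05337.

\bibitem{BMR} M. Bate, B. Martin, G. R\"ohrle, {\it A geometric approach to complete reducibility}, Invent. Math. 161 (2005), 177--218.

\bibitem{BT} A. Borel, J. Tits, {\it \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs.~I}, Invent. Math. 12 (1971), 95--104.

\bibitem{Cooperstein} B.N. Cooperstein, {\it The fifty-six-dimensional module for $E_7$. I. A four form for $E_7$}, J. Algebra 173 (1995), 361--389.

\bibitem{DK} H. Derksen, G. Kemper, {\it Computational invariant theory}, 2nd ed., Springer, 2015.

\bibitem{Dolgachev} I.V. Dolgachev, {\it Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

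\bibitem{Faulkner} J.R. Faulkner, {\it A construction of Lie algebras from a class of ternary algebras}, Trans. Amer. Math. Soc. 155 (1971), 397--408.

\bibitem{GSZ} R. Gandhi, A. Savage, K. Zainoulline, {\it Diagrammatics for $F_4$}, arXiv:2107.12464.

\bibitem{I96} A.V. Iltyakov, {\it On rational invariants of the group $E_6$}, Proc. Amer. Math. Soc. 124 (1996), 3637--3640.

\bibitem{I98} A.V. Iltyakov, {\it Laplace operator and polynomial invariants}, J. Algebra 207 (1998), 256--271.

\bibitem{IS} A.V. Iltyakov, I.P. Shestakov, {\it On invariants of $F_4$ and the center of the Albert algebra}, J. Algebra 179 (1996), 838--851.

\bibitem{Jacobson} N. Jacobson, {\it Structure and representations of Jordan algebras}, Amer. Math. Soc. Colloq. Publ. 39, 1968.

\bibitem{LS} M.W. Liebeck, G.M. Seitz, {\it Subgroups generated by root elements in groups of Lie type}, Ann. of Math. 139 (1994), 293--361.

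\bibitem{LZ} A. Lopatin, A.N. Zubkov, {\it Separating ${\rm G}_2$-invariants of several octonions}, arXiv:2209.12620.

\bibitem{Manivel} L. Manivel, {\it Configurations of lines and models of Lie algebras}, J. Algebra 304 (2006), 457--486.

\bibitem{Popov} V.L. Popov, {\it An analogue of M.~Artin's conjecture on invariants for nonassociative algebras}, Amer. Math. Soc. Transl. Ser.~2, 169 (1995), 121--143.

\bibitem{Richardson} R.W. Richardson, {\it Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. 57 (1988), 1--35.

\bibitem{Rohrle} G. R\"ohrle, {\it On extraspecial parabolic subgroups}, Contemp. Math. 153 (1993), 143--155.

\bibitem{Schwarz} G.W. Schwarz, {\it Invariant theory of $G_2$ and ${\rm Spin}_7$}, Comment. Math. Helv. 63 (1988), 624--663.

\bibitem{Springer} T.A. Springer, {\it Some groups of type $E_7$}, Nagoya Math. J. 182 (2006), 259--284.

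\bibitem{SV} T.A. Springer, F.D. Veldkamp, {\it Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

\bibitem{ZS} A.N. Zubkov, I.P. Shestakov, {\it Invariants of $G_2$ and ${\rm Spin}(7)$ in positive characteristic}, Transform. Groups 23 (2018), 555--588.

\end{thebibliography}

\end{document}
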